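\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}

\title{On Samples Whose Dispersion\\ Is Independent of the Mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
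\maketitle

\begin{abstract}
We consider samples in which a measure of dispersion, such as the range,
Gini's mean difference or the largest eigenvalue of the scatter matrix, is
independent of the sample mean.  We prove that the parent law is normal.
The result holds for every sample size $n\ge2$ and in every dimension, and
nothing is assumed about the law.  The statistic need not be polynomial,
homogeneous or continuous.  For homogeneous statistics of real observations
with a continuous density, this is a theorem of Anosov from 1964.  The proof
treats independence as an equality of positive measures that is stable under
exponential tilting.  Positivity produces a density $f$ with Gaussian bounds
for which $f^{*n}(nx)$ is proportional to $f(x)^n$.  At large scales this
equation becomes the Monge--Amp\`ere equation, and a martingale argument
carries the J\"orgens--Calabi--Pogorelov theorem back to $f$.
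\end{abstract}

\noindent\textit{2020 Mathematics Subject Classification.} Primary 62E10,
62H05; Secondary 60E05, 45G10, 35J96.

\noindent\textit{Keywords.} Ancillary statistic; characterization of the
normal law; convolution equation; Monge--Amp\`ere equation; natural
exponential family; sample range; tube statistic.

\section{Introduction}
\label{sec:intro}

In a normal sample, every statistic that is unchanged by a common
translation of the observations is independent of the sample mean
\cite{Daly}.  This is why the range can replace the standard deviation in
Student's test.  The present paper proves the converse for the statistics
that measure how far the observations are from being equal.

Let $n\ge2$, and let $X=(X_1,\dots,X_n)$ consist of independent random
vectors in $\R^d$ with a common law $\mu$.  For
$x=(x_1,\dots,x_n)\in(\R^d)^n$ put
\[
 \bar x=\frac1n\sum_{j=1}^nx_j,\qquad \diam x=\max_{i,j}|x_i-x_j|.
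\]
A function or a set is \emph{translation invariant} if it is unchanged when
one vector is added to all the $x_j$.  By a \emph{measure of dispersion} we
mean a translation invariant Borel function $T$ on $(\R^d)^n$ such that, for
some $a,b,\alpha>0$,
\begin{equation}\label{eq:T}
 T(x)\ge a\min\{\diam x,1\}^\alpha\quad\text{for all }x,
 \qquad
 T(x)\le b(\diam x)^\alpha\quad\text{if }\diam x\le1 .
\end{equation}
By compactness, \eqref{eq:T} holds for every translation invariant $T\ge0$
that is continuous, is positively homogeneous of positive degree, and
vanishes only when $x_1=\dots=x_n$.  These are the classical \emph{tube
statistics}.  It also holds for inhomogeneous statistics such as
$\sum_{i<j}(1-\ee^{-|x_i-x_j|^2})$.  Normal laws are allowed to be
degenerate throughout.

Whether the independence of $T(X)$ and $\bar X$ forces $\mu$ to be normal is
one of the oldest questions on characterizations of distributions; see
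Kagan, Linnik and Rao \cite[Chapter~4]{KLR}.  For the sample variance it was
answered by Geary~\cite{Geary} and Lukacs~\cite{Lukacs} under moment
conditions, which Kawata and Sakamoto~\cite{KS} and Zinger~\cite{Zinger51}
removed.

Later work followed two lines.  If $T$ is a polynomial, independence implies
the existence of moments \cite{Zinger58} and yields a differential equation
for the characteristic function, which can be solved under algebraic
conditions on $T$.  Thus Laha, Lukacs and Newman~\cite{LLN} treated the
sample central moment of order $p$ when $n-1$ does not divide $(p-1)!$.  For
a statistic such as the range there is no differential equation.
Anosov~\cite{Anosov} obtained an integral equation instead, and proved
normality for tube statistics of $n\ge3$ real observations, provided that
$\mu$ has a continuous density.  Hwang and Hu~\cite{HwangHu} and Hu and
Lin~\cite{HuLin} applied his theorem to functions of the order statistics,
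including the range and Gini's mean difference, again for laws with a
continuous density.  To our knowledge, the question for an arbitrary law has
remained open, even for the range of three real observations.

We answer it with an idea of Cao and Huang~\cite{CH}, who characterized the
normal law by constant regression of the sample generalized variance on the
mean \cite[Corollary~1.4]{CH}.  They write their hypothesis as an equality
between a weighted convolution power of $\mu$ and an ordinary one.  This
equality of positive measures persists under exponential tilting, and moving
one observation far from the others turns it into a recursion for the tails.
The exponential family generated by $\mu$ is therefore regular, and the
J\"orgens--Calabi--Pogorelov theorem can be applied.  Their weight is a
squared determinant, and their equation is a differential one.  We use the
same scheme with the indicator of a thin neighbourhood of the diagonal as
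the weight.  Two further arguments are then needed: one to produce a
density, and one to solve the nonlocal equation that it satisfies.

\medskip\noindent\textbf{\textit{Characterizations of the Normal Law.}}
The main result requires no density, no moment and no relation between $n$
and $d$.

\begin{theorem}[Independent Dispersion]\label{thm:main}
Let $n\ge2$, let $\mu$ be any probability measure on $\R^d$, and let $T$ be
a measure of dispersion.  Then $T(X)$ and $\bar X$ are independent if and
only if $\mu$ is normal.
\end{theorem}

All the statistics in the following list are tube statistics.

\begin{corollary}[Classical Statistics]\label{cor:examples}
For each $n\ge2$, the normal laws are the only laws for which $\bar X$ is
independent of any one of the following.
\begin{enumerate}
 \item[\textup{(a)}] For $d=1$: the range, Gini's mean difference, the mean
 absolute deviation about the mean or about the median, or a sample central
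 moment of any even order $p\ge2$.
 \item[\textup{(b)}] For any $d$: the diameter of the sample, the radius of
 its smallest enclosing ball, the length of its minimal spanning tree, or
 the largest eigenvalue of the scatter matrix
 $\sum_j(X_j-\bar X)(X_j-\bar X)^{\mathsf T}$.
\end{enumerate}
\end{corollary}

The theorem can also be read as a statement about ancillarity.

\begin{corollary}[Ancillary Dispersion]\label{cor:ancillary}
Let $(P_\theta)$ be a natural exponential family on $\R^d$.  If the law of a
measure of dispersion under $P_\theta^{\otimes n}$ is the same for all
$\theta$ in a nonempty open set, then the laws $P_\theta$ are normal.
\end{corollary}

Only the small values of $T$ enter the proof.  For $\varepsilon>0$ and
$L\ge1$, an \emph{$(\varepsilon,L)$-tube} is a translation invariant Borel
set $A\subset(\R^d)^n$ with
\[
 \{\diam x\le\varepsilon\}\subset A\subset\{\diam x\le L\varepsilon\}.
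\]
Fix $L$ and a sequence of $(\varepsilon_k,L)$-tubes $A_k$ with
$\varepsilon_k\to0$.  We call $\mu$ a \emph{solution} if its support lies in
no affine hyperplane and each event $\{X\in A_k\}$ is independent of
$\bar X$.  The next two theorems together show that every solution is
normal.

\medskip\noindent\textbf{\textit{Regularity.}}
Let $V=\{r\in(\R^d)^n:r_1+\dots+r_n=0\}$ be the space of residuals.  We
normalize its Lebesgue measure $\dd r$ so that $\dd x=\dd y\,\dd r$ under
the substitution $x_j=y+r_j$.  Write
$Z(\theta)=\int\ee^{\langle\theta,x\rangle}\mu(\dd x)$ and $K=\log Z$, and
let $K^*$ be the Legendre transform of $K$.

\begin{theorem}[Regularity]\label{thm:regularity}
A solution has a positive continuous density $f$, and for some $\Lambda>0$
\begin{equation}\label{eq:E}
 \int_V\prod_{j=1}^nf(y+r_j)\,\dd r=\Lambda f(y)^n\qquad(y\in\R^d).
\end{equation}
Moreover $K$ is finite on $\R^d$, there are $c,C>0$ with
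$cI\le\nabla^2K\le CI$, and $\log f+K^*$ is bounded.
\end{theorem}

\medskip\noindent\textbf{\textit{Rigidity of the Convolution Equation.}}
The left side of \eqref{eq:E} is $n^df^{*n}(ny)$, the density of $\bar X$.
If $-\log f$ is quadratic, \eqref{eq:E} prescribes the determinant of its
Hessian.  The equation is thus a nonlocal relative of the Monge--Amp\`ere
equation, and it has a similar Liouville property.

\begin{theorem}[Rigidity]\label{thm:rigidity}
Let $u:\R^d\to\R$ be continuous, and let $f=\ee^{-u}$ satisfy \eqref{eq:E}.
Suppose that $u-\Phi$ is bounded for some $\Phi\in C^2(\R^d)$ with
$cI\le\nabla^2\Phi\le CI$, where $c,C>0$.  Then $u$ is a quadratic
polynomial.
\end{theorem}

\medskip\noindent\textbf{\textit{Scope and Organization.}}
The answer is complete for the statistics that satisfy \eqref{eq:T}.  We do
not treat statistics that change sign or that vanish off the diagonal
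(Remark~\ref{rem:open}).  Apart from textbook facts, the only result used
without proof is the J\"orgens--Calabi--Pogorelov theorem, stated in
Section~\ref{sec:blowdown}.  Section~\ref{sec:transform} sets up the measure
identity, and Section~\ref{sec:regularity} proves
Theorem~\ref{thm:regularity}.  Section~\ref{sec:rigidity} proves
Theorem~\ref{thm:rigidity} and deduces the characterizations.
Section~\ref{sec:remarks} discusses related arguments and the limits of the
result.

\section{The Tube Transform}
\label{sec:transform}

We first express independence as an equality of positive measures, and then
read off an inequality between the masses of balls.

Let $\nu$ be the law of $\bar X$, put $S=X_2+\dots+X_n$, and let $B(y,\rho)$
denote an open ball in $\R^d$.  For an $(\varepsilon,L)$-tube $A$, the
\emph{tube transform} of $\mu$ is the measure
\[
 \mu_A(E)=\int\mathbf 1_A(x)\,\mathbf 1_E(\bar x)\,
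 \mu(\dd x_1)\cdots\mu(\dd x_n).
\]
It plays the part of the determinant transform in \cite[Section~2]{CH}.  The
event $\{X\in A\}$ is independent of $\bar X$ exactly when
\begin{equation}\label{eq:identity}
 \mu_A=p\,\nu,\qquad p=\mu^{\otimes n}(A).
\end{equation}
Here $p>0$, since $A$ contains $B(y,\varepsilon/2)^n$ for every $y$.  For
$A=A_k$ we write $p_k$ for $p$, and we put $\ell_k=L\varepsilon_k$.

The next lemma is the counterpart of \cite[Lemma~2.2]{CH}.

\begin{lemma}[Stability under Tilting]\label{lem:tilt}
Let $\mu$ be a solution and let $Z(\theta)<\infty$.  Then
$\mu_\theta(\dd x)=\ee^{\langle\theta,x\rangle-K(\theta)}\mu(\dd x)$ and all
its translates are solutions, with the same constants $p_k$.
\end{lemma}

\begin{proof}
We have
$\prod_j\ee^{\langle\theta,x_j\rangle}=\ee^{n\langle\theta,\bar x\rangle}$.
Passing from $\mu$ to $\mu_\theta$ therefore multiplies both $\mu_A(\dd y)$
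and $\nu(\dd y)$ by $\ee^{n\langle\theta,y\rangle-nK(\theta)}$, and it does
not change the support.  Translating $\mu$ translates both measures, because
$A$ is translation invariant.
\end{proof}

If $x\in A_k$, then $|x_j-\bar x|\le\ell_k$ for all $j$.  Hence
\eqref{eq:identity} gives the \emph{ball inequalities}
\begin{equation}\label{eq:ball}
 p_k\,\nu\bigl(B(y,\rho)\bigr)\le\mu\bigl(B(y,\rho+\ell_k)\bigr)^n
 \qquad(y\in\R^d,\ \rho>0,\ k\ge1).
\end{equation}

\begin{lemma}[Convex Support]\label{lem:convex}
For fixed positive constants $p_k$, the probability measures that satisfy
\eqref{eq:ball} form a weakly closed set.  Each of them has convex support.
\end{lemma}

\begin{proof}
By the portmanteau theorem, a weak limit satisfies \eqref{eq:ball} with the
closed ball on the right.  Applying this at radii increasing to $\rho$ gives
\eqref{eq:ball} itself.

Since $\ell_k\to0$, \eqref{eq:ball} implies $\supp\nu\subset\supp\mu$.  So
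the mean of any $n$ points of $\supp\mu$ lies in $\supp\mu$.  For
$z,z'\in\supp\mu$, consider the closed set of $t\in[0,1]$ with
$z+t(z'-z)\in\supp\mu$.  It contains $0$, and it is stable under
$t\mapsto(t+j)/n$ for $j=0,\dots,n-1$.  It therefore contains every fraction
$i/n^m$ in $[0,1)$, and it equals $[0,1]$.
\end{proof}

For a closed ball $D$ of positive radius, define
\[
 \gamma_D(\mu)=\inf_{y\in D}\PP(ny-S\in\inter D).
\]
The point $ny-S$ is the value that $X_1$ must take for the mean to be $y$.

\begin{lemma}[Return to a Ball]\label{lem:return}
The function $\gamma_D$ is weakly lower semicontinuous, and
$\gamma_D(\mu)>0$ if $D\subset\inter\supp\mu$.
\end{lemma}

\begin{proof}
The probability is jointly lower semicontinuous in $(y,\mu)$, and $D$ is
compact.  This proves the first assertion and shows that the infimum is
attained, say at $y$.  If $y\in\inter\supp\mu$, choose $z\in\inter D$ so
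close to $y$ that $z'=y+(y-z)/(n-1)$ lies in $\supp\mu$.  With positive
probability $X_2,\dots,X_n$ are all close to $z'$, and then $ny-S$ is close
to $z$.
\end{proof}

\section{Regularity}
\label{sec:regularity}

The proof of Theorem~\ref{thm:regularity} has three parts.  The thin tubes
give a density.  A single tube gives tail bounds that are uniform over all
tilts.  The two together locate $-\log f$ within a bounded distance of
$K^*$.

\subsection{Existence of a Density}

The mass of a ball appears in \eqref{eq:ball} to the power $n$, whereas
$\nu$ can be bounded below by an expression that is linear in the masses of
balls of the same radius.  We compare the two at a ball of least mass.

\begin{proposition}[Automatic Density]\label{prop:density}
A solution $\mu$ has a bounded continuous density $f$ that satisfies
\eqref{eq:E} for some $\Lambda>0$.  For every closed ball
$D\subset\inter\supp\mu$,
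\begin{equation}\label{eq:minmax}
 \frac{n^d}{\Lambda}\,\gamma_D(\mu)\le\min_Df^{n-1}
 \le\sup_{\R^d}f^{n-1}\le\frac{n^d}{\Lambda}.
\end{equation}
\end{proposition}

\begin{proof}
We write $|E|$ for Lebesgue measure.  The support of $\mu$ is convex and
lies in no hyperplane, so its interior contains a closed ball $D$.

\emph{Step 1: The Probability of a Tube.}  Put $M_k(y)=\mu(B(y,2\ell_k))$.
Since $n\ge2$,
\[
 \nu\bigl(B(y,\ell_k)\bigr)=\E\,\mu\bigl(B(ny-S,n\ell_k)\bigr)
 \ge\E\,M_k(ny-S).
\]
By \eqref{eq:ball}, it follows that $M_k(y)^n\ge p_k\,\E\,M_k(ny-S)$.  The
function $M_k$ is lower semicontinuous and positive on $D$, so it has a
minimum $m_k>0$ there.  At a minimum point we obtain
$m_k^n\ge p_k\gamma_D(\mu)\,m_k$.  On the other hand
$m_k|D|\le\int M_k=|B(0,2\ell_k)|$.  With Lemma~\ref{lem:return} this gives
\begin{equation}\label{eq:pk}
 p_k\le\frac{m_k^{n-1}}{\gamma_D(\mu)}\le C\varepsilon_k^{d(n-1)},
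\end{equation}
where $C$ does not depend on $k$.

\emph{Step 2: A Density in $L^n$.}  Partition $\R^d$ into congruent
half-open cubes $Q$ of diameter $\varepsilon_k$, and let $f_k=\mu(Q)/|Q|$ on
$Q$.  The sets $Q^n$ are disjoint subsets of $A_k$, so
$\sum_Q\mu(Q)^n\le p_k$.  By \eqref{eq:pk}, the integrals
$\int f_k^n=\sum_Q\mu(Q)^n/|Q|^{n-1}$ are bounded.  The measures
$f_k\,\dd x$ converge weakly to $\mu$.  Hence $\mu$ has a density
$f\in L^n$.

\emph{Step 3: The Equation.}  Let $g(y)=n^df^{*n}(ny)$ be the density of
$\nu$.  The set $A_k'=A_k\cap V$ has finite positive measure in $V$, and
\eqref{eq:identity} says that
\[
 \frac1{|A_k'|}\int_{A_k'}\prod_jf(y+r_j)\,\dd r=\frac{p_k}{|A_k'|}\,g(y)
 \qquad\text{for almost every }y.
\]
H\"older's inequality gives
\[
 \Bigl\|\prod_jf(\cdot+r_j)-f^n\Bigr\|_1
 \le\|f\|_n^{n-1}\sum_j\|f(\cdot+r_j)-f\|_n ,
\]
which tends to $0$ with $r$.  The sets $A_k'$ shrink to the origin, so
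$p_kg/|A_k'|\to f^n$ in $L^1$.  Thus $g=\Lambda f^n$ almost everywhere, with
$1/\Lambda=\int f^n$.  Since $f\in L^1\cap L^2$, the convolution $g$ is
bounded and continuous.  We replace $f$ by its version $(g/\Lambda)^{1/n}$,
and then \eqref{eq:E} holds at every point.

\emph{Step 4: The Two Bounds.}  Equation \eqref{eq:E} can be written as
\begin{equation}\label{eq:E2}
 \Lambda f(y)^n=n^d\,\E f(ny-S).
\end{equation}
Taking the supremum over $y$ gives the last inequality in \eqref{eq:minmax}.
The open set $\{f>0\}$ is dense in $\supp\mu$.  If $y\in\inter\supp\mu$, the
proof of Lemma~\ref{lem:return} shows that $ny-S$ falls in this set with
positive probability, so $f(y)>0$.  Hence $m=\min_Df$ is positive, and
\eqref{eq:E2} at a minimum point gives
$\Lambda m^n\ge n^d\gamma_D(\mu)\,m$.
\end{proof}

\subsection{Uniform Tails}

The following lemma adapts the tail recursion of \cite[Lemma~3.1]{CH}.  Its
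first step makes the constants independent of the law, so that they apply to
all tilts at once.

\begin{lemma}[Uniform Tail Recursion]\label{lem:tail}
Let a probability measure $\mu$ satisfy \eqref{eq:identity} for one
$(\varepsilon,L)$-tube $A$, and put $\ell=L\varepsilon$.  There are
$\delta,C>0$, depending only on $n$, $p$ and $\ell$, such that $\mu$ has a
mean $m$ and
\[
 \int\ee^{\delta|x-m|}\,\mu(\dd x)\le C .
\]
\end{lemma}

\begin{proof}
All constants below depend only on $n$, $p$ and $\ell$.  Put
$M(y)=\mu(B(y,2\ell))$ and $N(y)=\mu(B(y,4\ell))$.  On the event
$\{X\in A\}$ every $X_j$ lies in $B(X_1,2\ell)$, so
$p\le\E M(X_1)^{n-1}$.  After a translation we may assume that $M(0)\ge p$.

\emph{Step 1: Distant Balls Are Light.}  Let $z\ne0$ satisfy $M(z)>0$, and
put
\[
 \eta=\min\{p,M(z)\},\qquad\beta=p^{1/(n-1)}\eta .
\]
Given $y'\in\R^d$ and $j\in\{0,\dots,n-1\}$, let $y=(y'+jz)/n$.  Suppose that
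$X_1\in B(y',4\ell)$, that $j$ specified other observations lie in
$B(z,2\ell)$, and that the rest lie in $B(0,2\ell)$.  Then
$\bar X\in B(y,3\ell)$.  The ball inequality for $A$ therefore gives
\[
 N(y)^n\ge p\,\eta^{n-1}N(y')=\beta^{n-1}N(y').
\]
So $N(y')\ge\beta$ implies $N(y)\ge\beta$.  Starting from $N(0)\ge\beta$, we
find that $N(tz)\ge\beta$ for a dense set of $t\in[0,1]$.  Among the
corresponding balls, at least $|z|/(9\ell)$ are pairwise disjoint.  Hence
$\beta\le9\ell/|z|$, and since $\eta\ge pM(z)$,
\begin{equation}\label{eq:light}
 M(z)\le C/|z| .
\end{equation}

\emph{Step 2: The Recursion.}  Let $\tau(R)=\PP(|X_1|\ge R)$ for $R>0$.  If
$|X_1|\ge nR+5n\ell$ and the other observations lie in $B(0,2\ell)$, then
$|\bar X|\ge R+3\ell$.  In the other direction, if $X\in A$ and
$|\bar X|\ge R+3\ell$, then $|X_1|\ge R+2\ell$ and all observations lie in
$B(X_1,2\ell)$.  By \eqref{eq:identity},
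\[
 p^n\,\tau(nR+5n\ell)\le p\,\PP\bigl(|\bar X|\ge R+3\ell\bigr)
 \le\int_{|x|\ge R+2\ell}M(x)^{n-1}\,\mu(\dd x).
\]
On the region of integration, $M\le C/R$ by \eqref{eq:light}, and also
$M\le\tau(R)$.  Therefore
\begin{equation}\label{eq:recursion}
 p^n\,\tau(nR+5n\ell)\le\min\bigl\{(C/R)^{n-1},\ \tau(R)^n\bigr\}.
\end{equation}

\emph{Step 3: Iteration.}  Put $\sigma=p^{-n/(n-1)}\tau$.  The first bound in
\eqref{eq:recursion} provides $R_0=R_0(n,p,\ell)$ with
$\sigma(R_0)\le\ee^{-1}$.  Define $R_{i+1}=nR_i+5n\ell$, so that
$R_i\le n^i(R_0+10\ell)$.  The second bound reads
$\sigma(R_{i+1})\le\sigma(R_i)^n$, and so $\sigma(R_i)\le\exp(-n^i)$.  As
$\tau$ is nonincreasing, $\tau(R)\le C\ee^{-cR}$ for all $R$.  This bounds
both $|m|$ and an exponential moment.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regularity}]
Let $f$ and $\Lambda$ be given by Proposition~\ref{prop:density}.  By
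Lemma~\ref{lem:tilt}, Lemma~\ref{lem:tail} applies with the same $\delta$
and $C$ to every $\mu_\theta$ with $Z(\theta)<\infty$.  Hence the set
$\{Z<\infty\}$ contains the ball of radius $\delta$ about each of its
points.  It contains $0$, so it is $\R^d$.

Let $\cF$ be the family of the laws $\mu_\theta$, $\theta\in\R^d$, each
translated to have mean zero.  They are solutions with uniformly bounded
exponential moments.  Their densities satisfy \eqref{eq:E} with the same
$\Lambda$, because $\sum_jr_j=0$ on $V$.  By \eqref{eq:minmax}, these
densities are uniformly bounded.

The matrix $\nabla^2K(\theta)$ is the covariance of $\mu_\theta$, so
$\nabla^2K\le CI$.  Choose a ball that has mass at least $3/4$ under every
law in $\cF$.  By the density bound there is an $s>0$ such that, for every
unit vector $e$, the part of this ball in $\{|\langle e,x\rangle|\le s\}$
has mass at most $1/4$.  Hence $\nabla^2K\ge(s^2/2)I$.

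We claim that the densities of the laws in $\cF$ are bounded away from zero
at the origin.  Otherwise there are $\mu_i\in\cF$ whose densities satisfy
$f_i(0)\to0$, and we may assume that $\mu_i$ converges weakly to a law
$\mu_\infty$.  By uniform integrability, $\mu_\infty$ has mean zero and
nonsingular covariance.  Its support is convex by Lemma~\ref{lem:convex},
and so has $0$ as an interior point.  Choose a simplex with vertices in
$\supp\mu_\infty$ whose interior contains a closed ball $D$ centred at $0$.
Each vertex is a limit of points of the convex sets $\supp\mu_i$.  Hence
$D\subset\inter\supp\mu_i$ for large $i$.  Now \eqref{eq:minmax} and
Lemma~\ref{lem:return} give
\[
 \liminf_{i\to\infty}f_i(0)^{n-1}
 \ge\frac{n^d}{\Lambda}\,\gamma_D(\mu_\infty)>0,
\]
which proves the claim.

Finally, every $y\in\R^d$ equals $\nabla K(\theta)$ for some $\theta$.  The
density of $\mu_\theta$ at its mean $y$ is
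$\ee^{\langle\theta,y\rangle-K(\theta)}f(y)=\ee^{K^*(y)}f(y)$.  We have shown
that this number lies between two positive constants.
\end{proof}

\section{Rigidity of the Convolution Equation}
\label{sec:rigidity}

Let $u$, $f$ and $\Phi$ be as in Theorem~\ref{thm:rigidity}.  The letters
$c,C$ denote positive constants that may change from line to line.  They
depend only on $n$, $d$, $\Lambda$ and the bounds on $u-\Phi$ and
$\nabla^2\Phi$.  We first bound the Hessian of $u$.  We then find a sequence
of large scales at which $u$ is close to a quadratic form
$\frac12\langle Hx,x\rangle$, and finally show that $\nabla^2u\le H$
everywhere.

Put
\[
 \delta u(y,r)=\sum_{j=1}^nu(y+r_j)-nu(y),
 \qquad q_y(r)=\Lambda^{-1}\ee^{-\delta u(y,r)} .
\]
Equation \eqref{eq:E} says that $q_y$ is a probability density on $V$.  It
is symmetric in $r_1,\dots,r_n$, and the uniform convexity of $\Phi$ gives
\begin{equation}\label{eq:q}
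 q_y(r)\le C\ee^{-c|r|^2}.
\end{equation}
Let $\E_y$ denote integration against $q_y$, and define a Markov kernel on
$\R^d$ by
\[
 \cP\varphi(y)=\E_y\,\varphi(y+r_1).
\]
By symmetry $\E_yr_1=0$, so the associated chain is a martingale.

\subsection{Smoothness}

A translation of the mean can be produced by moving a single observation.
This relates the increments of $u$ at one scale to those at the next, and it
starts a bootstrap.

\begin{lemma}[Bounded Hessian]\label{lem:smooth}
The function $u$ is of class $C^2$, and $\nabla^2u$ is bounded.
\end{lemma}

\begin{proof}
For $z\in\R^d$, the function
$u^z(x)=u(z+x)-\Phi(z)-\langle\nabla\Phi(z),x\rangle$ satisfies the
hypotheses with the same constants.  Its comparison function vanishes at $0$
together with its gradient.  We call such a function \emph{normalized}.  If
$u$ is normalized, then $f(y)\le C\ee^{-c|y|^2}$ and $f(0)\ge c$, and the
increments $a_h=u(\cdot+h)-u$ satisfy
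\begin{equation}\label{eq:coarse}
 |a_h(y)|\le C(1+|y|)\qquad(|h|\le1).
\end{equation}

\emph{Step 1: A H\"older Estimate.}  Let $u$ be normalized.  Write
\eqref{eq:E} at $y+h$, and translate $r$ by $((n-1)h,-h,\dots,-h)\in V$.
This gives
\[
 \Lambda f(y+h)^n=\int_Vf(y+r_1+nh)\prod_{j\ge2}f(y+r_j)\,\dd r,
\]
that is, $\ee^{-na_h}=\cP\ee^{-a_{nh}}$.  By Jensen's inequality
$a_h\le n^{-1}\cP a_{nh}$, and by induction $a_h\le n^{-k}\cP^ka_{n^kh}$.
For $0<|h|\le1$, take the largest $k$ with $n^k|h|\le1$.  Then
\eqref{eq:coarse} and \eqref{eq:q} give
\[
 a_h(y)\le C|h|\,(1+|y|+k)\le C|h|^{3/4}(1+|y|).
\]
Since $-a_h(y)=a_{-h}(y+h)$, the same bound holds for $|a_h(y)|$.  Now
$|f(y+h)-f(y)|\le\max\{f(y),f(y+h)\}\,|a_h(y)|$, so
$\|f(\cdot+h)-f\|_2\le C\min\{|h|^{3/4},1\}$.  By Plancherel's theorem,
\[
 \int|\zeta|\,|\hat f(\zeta)|^2\,\dd\zeta
 \le C\int\frac{\|f(\cdot+h)-f\|_2^2}{|h|^{d+1}}\,\dd h\le C .
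\]

\emph{Step 2: Two Derivatives.}  Since $|\hat f|\le C$, Step~1 bounds
$\int(1+|\zeta|)\,|\hat f|^n$.  So $f^{*n}$ is of class $C^1$, with gradient
bounded by $C$.  As $\Lambda f(y)^n=n^df^{*n}(ny)$, we conclude that
$u\in C^1$ and $|\nabla u(0)|\le C$.  Applied to every $u^z$, this says that
$|\nabla u-\nabla\Phi|\le C$ on $\R^d$.

For normalized $u$ it follows that $|\nabla f(y)|\le C(1+|y|)\ee^{-c|y|^2}$.
Hence $\int(1+|\zeta|^2)\,|\hat f|^n\le C$, and $f^{*n}$ is of class $C^2$,
with derivatives bounded by $C$.  Thus $u\in C^2$ and
$|\nabla^2u(0)|\le C$.  Apply this to every $u^z$.
\end{proof}

\subsection{The Monge--Amp\`ere Limit}
\label{sec:blowdown}

We use the J\"orgens--Calabi--Pogorelov theorem in Caffarelli's form for
weak solutions: a convex function on $\R^d$ whose Monge--Amp\`ere measure is
a positive constant multiple of Lebesgue measure is a quadratic polynomial
\cite[Theorem~1.1]{CaffarelliLi}, \cite[Section~4.3]{Figalli}.  For a convex
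function $U$ with Lipschitz gradient, that measure is
$\det\nabla^2U\,\dd x$.

For a positive-definite matrix $H$, put
\[
 G(H)=\int_V\exp\Bigl\{-\frac12\sum_j\langle Hr_j,r_j\rangle\Bigr\}\,\dd r
 =G(I)\,(\det H)^{-(n-1)/2}.
\]

\begin{proposition}[Quadratic Limit]\label{prop:blowdown}
Let $u_R(x)=R^{-2}u(Rx)$.  There are a positive-definite matrix $H$ with
$G(H)=\Lambda$ and a sequence $R\to\infty$ along which
$\nabla u_R(x)\to Hx$ locally uniformly.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:smooth}, some sequence $u_R$ converges in
$C^1_{\mathrm{loc}}$ to a function $U$ with Lipschitz gradient and
$\nabla U(0)=0$.  The functions $R^{-2}\Phi(Rx)$ have the same limit, so $U$
is uniformly convex.  By the theorem just stated, it suffices to prove that
$G(H_0)=\Lambda$ whenever $U$ is twice differentiable at a point $x_0$ with
Hessian $H_0$.

Take $\eta>0$ so small that $H_\pm=H_0\pm\eta I$ are positive definite.  Let
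$\psi_\pm$ be the quadratic polynomials with Hessians $H_\pm$ that agree
with $U$ to first order at $x_0$.  On a small closed ball
$\overline B(x_0,2\rho)$, the point $x_0$ is the only maximum point of
$U-\psi_+$ and the only minimum point of $U-\psi_-$.  Hence, on this ball,
$u_R-\psi_+$ has a maximum point $x_R^+$ and $u_R-\psi_-$ has a minimum
point $x_R^-$, and both tend to $x_0$.  Let
$V_R=\{r\in V:\max_j|r_j|\le\rho R\}$.  For large $R$ and $r\in V_R$,
\[
 \delta u(Rx_R^+,r)\le\frac12\sum_j\langle H_+r_j,r_j\rangle,
 \qquad
 \delta u(Rx_R^-,r)\ge\frac12\sum_j\langle H_-r_j,r_j\rangle ;
\]
the linear terms cancel because $\sum_jr_j=0$.  By \eqref{eq:q},
$\int_{V_R}\ee^{-\delta u(y,r)}\,\dd r\to\Lambda$ uniformly in $y$.
Therefore $G(H_+)\le\Lambda\le G(H_-)$.  Let $\eta\to0$.
\end{proof}

\subsection{Return to Finite Scales}

Proposition~\ref{prop:blowdown} describes $u$ along one sequence of scales,
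and gives no rate.  This is enough, because differentiating \eqref{eq:E}
provides a second martingale whose covariance with the first is known
exactly.

\begin{lemma}[Martingale Identities]\label{lem:martingale}
Let $e\in\R^d$, $w=\partial_eu$, $u_{ee}=\partial_e^2u$ and
$\kappa=(n-1)/n$.  Then $\cP w=w$ and $\cP u_{ee}\ge u_{ee}$.  Moreover, for
all $y,b\in\R^d$,
\begin{align}
 \E_y\bigl[(w(y+r_1)-w(y))^2\bigr]&\ge\kappa\,u_{ee}(y),\label{eq:var}\\
 \E_y\bigl[(w(y+r_1)-w(y))\,\langle b,r_1\rangle\bigr]
 &=\kappa\,\langle b,e\rangle.\label{eq:cov}
\end{align}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:smooth} and \eqref{eq:q} justify the differentiations and
integrations by parts below.  Write $w_j=w(y+r_j)$ and
$\bar w=n^{-1}\sum_jw_j$.  Differentiating $\int q_y=1$ once and twice with
respect to $y$ in the direction $e$, and using symmetry, we obtain
\[
 \cP w(y)=w(y),\qquad
 \cP u_{ee}(y)-u_{ee}(y)=n\,\E_y\bigl[(\bar w-w(y))^2\bigr]\ge0 .
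\]

Next we differentiate with respect to $r$ in the direction
$v=(v_1e,\dots,v_ne)\in V$, where $v_1=\kappa$ and $v_j=-1/n$ for $j\ge2$.
We have $\sum_jv_j^2=\kappa$ and
\[
 \partial_v\log q_y=-(w_1-\bar w),\qquad
 \partial_v^2\log q_y=-\sum_jv_j^2\,u_{ee}(y+r_j).
\]
The identities $\int\partial_v^2q_y=0$ and
$\int\partial_v(\langle b,r_1\rangle q_y)=0$ become
\[
 \E_y\bigl[(w_1-\bar w)^2\bigr]=\kappa\,\cP u_{ee}(y),\qquad
 \E_y\bigl[(w_1-\bar w)\langle b,r_1\rangle\bigr]=\kappa\,\langle b,e\rangle .
\]
Since $\sum_j(w_j-w(y))^2\ge\sum_j(w_j-\bar w)^2$, the first of these gives
\eqref{eq:var} by symmetry.  Symmetry and $\sum_jr_j=0$ also give
$\E_y[(\bar w-w(y))\,r_1]=0$, so the second gives \eqref{eq:cov}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Let $H$ be given by Proposition~\ref{prop:blowdown}.  Fix $y,e\in\R^d$, and
let $(Y_N)$ be the Markov chain with kernel $\cP$ and $Y_0=y$.  The
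processes
\[
 \xi_N=w(Y_N)-w(y),\qquad \xi_N'=\langle He,Y_N-y\rangle
\]
are martingales.  Their increments at different times are orthogonal.
Hence Lemma~\ref{lem:martingale}, with $b=He$, gives
\begin{equation}\label{eq:moments}
 \E\,\xi_N^2\ge\kappa\sum_{k<N}\cP^ku_{ee}(y)\ge\kappa N\,u_{ee}(y),
 \qquad
 \E\,\xi_N\xi_N'=\kappa N\langle He,e\rangle .
\end{equation}

By \eqref{eq:q} and Burkholder's inequality, $\E|Y_N-y|^4\le CN^2$.  Let
$R\to\infty$ along the sequence of Proposition~\ref{prop:blowdown}, and take
$N=\lfloor R^2\rfloor$.  The variables $Y_N/R$ are then tight, so
\[
 \frac{\xi_N-\xi_N'}R
 =\bigl\langle\nabla u_R(Y_N/R)-HY_N/R,\,e\bigr\rangle
 -\frac{w(y)-\langle He,y\rangle}R
\]
tends to $0$ in probability.  As $w$ is Lipschitz, $\xi_N/R$ and $\xi_N'/R$
are bounded in $L^4$.  The convergence therefore holds in $L^2$, and
$\E\,\xi_N^2-\E\,\xi_N\xi_N'=o(N)$.  By \eqref{eq:moments},
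$u_{ee}(y)\le\langle He,e\rangle$.

Thus $\frac12\langle Hx,x\rangle-u(x)$ is convex, and consequently
\[
 \delta u(y,r)\le\frac12\sum_j\langle Hr_j,r_j\rangle
 \qquad(y\in\R^d,\ r\in V).
\]
But $\int_V\ee^{-\delta u(y,r)}\,\dd r=\Lambda=G(H)$, so equality holds for
all $y$ and $r$.  Taking $r=(h,-h,0,\dots,0)$ and letting $h\to0$ gives
$\nabla^2u(y)=H$.
\end{proof}

The characterizations now follow.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\mu$ is normal, the residuals $X_j-\bar X$ are jointly independent of
$\bar X$, and $T(X)$ is a function of them.

Conversely, suppose that $T(X)$ and $\bar X$ are independent.  A point mass
is normal.  In any other case we identify the affine hull of $\supp\mu$
isometrically with a Euclidean space of positive dimension.  The restriction
of $T$ is still a measure of dispersion, so we may assume that $\supp\mu$
lies in no hyperplane.  By \eqref{eq:T}, the set
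$\{T\le b\varepsilon^\alpha\}$ is an $(\varepsilon,L)$-tube with
$L=(b/a)^{1/\alpha}$ whenever $L\varepsilon<1$.  Hence $\mu$ is a solution.
By Theorem~\ref{thm:regularity}, the function $u=-\log f$ satisfies the
hypotheses of Theorem~\ref{thm:rigidity} with $\Phi=K^*$, whose Hessian is
the inverse of that of $K$.  So $u$ is quadratic and $\mu$ is normal.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:examples} and
\ref{cor:ancillary}]
Each statistic in Corollary~\ref{cor:examples} is continuous, translation
invariant, homogeneous of positive degree, and positive off the diagonal.
It therefore satisfies \eqref{eq:T}.

For Corollary~\ref{cor:ancillary}, let $\mu=P_{\theta_0}$ with $\theta_0$ in
the given open set.  For every Borel set $E\subset\R$ and all small
$\theta$, the hypothesis says that
\[
 \E\bigl[\mathbf 1_E(T(X))\,\ee^{n\langle\theta,\bar X\rangle}\bigr]
 =\PP\bigl(T(X)\in E\bigr)\,\E\,\ee^{n\langle\theta,\bar X\rangle}.
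\]
By uniqueness of Laplace transforms, $T(X)$ and $\bar X$ are independent.
Hence $\mu$ is normal, and so are its tilts.
\end{proof}

\section{Further Remarks}
\label{sec:remarks}

It remains to record where the ingredients come from and what they do not
reach.

\begin{remark}[Related Arguments]\label{rem:sources}
The passage from a measure identity to regularity, through tilting and a
tail recursion, follows \cite[Sections~2--3]{CH}.  Tail estimates derived
from the independence of statistics go back at least to
Zinger~\cite{Zinger58}.  Reducing the problem to an integral equation over
the residual space is Anosov's idea~\cite{Anosov}.  For homogeneous $T$ his
method provides one equation for each value of $T$, whereas we keep only the
limiting equation \eqref{eq:E}, which does not involve $T$.  The analogue of
\eqref{eq:E} with $n=2$ on finite abelian groups has been studied by
Benoist~\cite{Benoist}.

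The comparison with quadratics in Proposition~\ref{prop:blowdown} is the
usual consistency argument for monotone schemes~\cite{BS}.  The inequality
$\cP u_{ee}\ge u_{ee}$ is a nonlocal form of the fact that second
derivatives of solutions of concave elliptic equations are subsolutions.
\end{remark}

\begin{remark}[Statistics Not Covered]\label{rem:open}
Translation invariance of $T$ is not sufficient by itself.  If $d=1$ and
$\mu$ has no atoms, the sign of $X_1-X_2$ is independent of $\bar X$, by
exchangeability.  Our proof needs events determined by $T$ that shrink to
the diagonal with a bounded ratio $L$ of outer to inner radius.  It says
nothing about odd central moments or the interquartile range.  Nor does it
settle the question for an arbitrary translation invariant polynomial.
\end{remark}

\end{document}
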